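# Complete Ricci-flat Kähler metrics on divisor complements: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider van Coevering's theorem on Ricci-flat Kähler metrics on $Y=X\setminus D$, where $\alpha[D]=-K_X$, $\alpha>1$, and the link of $D$ carries a possibly irregular Sasaki–Einstein structure. As stated, the theorem is false: its convergence rate fails for the complement of a quadric in $\mathbb P^3$. We prove a corrected theorem, in which the rate is determined by the extension class of the normal sequence of $D$. It gives the original statement when this class vanishes, as the original proof tacitly assumes. The end of $Y$ is compared with the cone through its equations, and the uniform estimate comes from an explicit barrier.

## 1. Introduction

This article gives a short proof of a corrected form of the main theorem of [vC]. That theorem extends the construction of Tian–Yau [TY] and Bando–Kobayashi [BK] to certain divisors which have no Kähler–Einstein metric. We begin with its hypotheses.

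Let $X$ be a compact Kähler orbifold of dimension $n\ge2$ whose singular set has codimension at least two.

**Definition 1.1.** An irreducible divisor $D\subset X$ is *good* if it contains $\operatorname{Sing}X$, is smooth in each uniformizing chart, and has positive normal bundle $N$.

This is the weaker of the two definitions allowed in [vC]. Put $Y=X\setminus D$ and $\mathbf L=N^{-1}$. The hypotheses are the following.

- **(H1)** $D$ is good and $\alpha[D]=-K_X$ with $\alpha>1$. That is, $K_X^{-\ell}\cong[\ell\alpha D]$ for some integer $\ell\ge1$.
- **(H2)** $H^1(D,\Theta_X|_D\otimes N^{-k})=0$ for all $k\ge2$.
- **(H3)** The link $S\subset\mathbf L$ has a Sasaki–Einstein structure in the Sasaki cone of its standard structure.

For a curve $D$, (H2) fails for large $k$, so $n\ge3$. By (H3), $\mathbf L^\times$ carries a Ricci-flat Kähler cone metric $g_C=dr^2+r^2g_S$, with complex structure $J_C$ and Kähler form $\omega_C$. Its dilations $\tau_t$ commute with scalar multiplication. An object $a$ has *weight* $w$ if $\tau_t^*a=t^wa$.

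Theorem 1.3 of [vC] asserts that, under (H1)–(H3), each Kähler class in $H^2_c(Y,\mathbb R)$ contains a complete Ricci-flat Kähler metric which approaches a Calabi ansatz metric at the rate $r^{-2n+\delta}$, with any given number of derivatives. The Calabi ansatz metrics include $g_C$, and each differs from a multiple of $g_C$ by $O(r^{-2n})$. So we may compare with $g_C$ itself.

**This assertion is false** (Example 5.1). Section 4.1 of [vC] identifies the first-order neighborhoods of $D$ in $X$ and in $N$. That is possible only if
$$0\to\Theta_D\to\Theta_X|_D\to N\to0\tag{1}$$
splits, and (H2) does not imply this. Let $\kappa\in H^1(D,\Theta_D\otimes N^{-1})$ be the extension class of (1). It is a finite sum of components of real weight.

**Theorem 1.2.** *Assume (H1)–(H3). Let $0<\lambda\le2n$, and suppose that every nonzero component of $\kappa$ has weight at most $-\lambda$. Then each Kähler class in $H^2_c(Y,\mathbb R)$ contains a complete Ricci-flat Kähler metric $g$ with the following property. There is a diffeomorphism $\phi$ between neighborhoods of infinity in $Y$ and in $\mathbf L$ such that*
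$$|\nabla^j(\phi_*g-g_C)|+|\nabla^j(\phi_*J-J_C)|\le c_{j,\delta}\,r^{-\lambda+\delta-j}\qquad\text{for all }j\ge0,\ \delta>0 .$$
*In particular, one may take*

1. *$\lambda=2n$ if (1) splits;*
2. *$\lambda=\min\{2n,\,n/(\alpha-1)\}$ if $g_C$ comes from a Kähler–Einstein metric on $D$;*
3. *$\lambda=n$ if $K_X\cong[-2D]$.*

**Remark 1.3.** For $\lambda=2n$ this is the whole conclusion of [vC, Theorem 1.3], with $\phi$ independent of $\delta$ and of the number of derivatives. Both changes to that theorem are needed. In Example 5.1 the exponent $\lambda=3$ cannot be improved. In Example 5.2, (H1)–(H3) hold, but the conclusion fails for every $\lambda>0$. Case 3 is the situation of the three-dimensional smoothings in [vC, §§5–6].

The closest earlier work is that of Conlon and Hein. They found the optimal rate of the Stenzel metric [CH1] and treated the Kähler–Einstein case and one irregular example [CH2]. They then constructed metrics, in all Kähler classes, on crepant resolutions of deformations of negative weight [CH3]. The failure of the rate $-2n$ is implicit in these papers, and Theorem 1.2 is essentially contained in [CH3, Theorem A] once Lemma 3.1 below is known. C. Li [Li] related rates to the obstructions to linearizing $D\subset X$. Recently J. Liu [Liu] proved existence for cones with singular links, with Gromov–Hausdorff convergence.

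The contribution here is the proof, which is shorter than these in two places.

- **The end of $Y$.** In [CH3] the Reeb field is approximated by quasi-regular ones, and Li's theory is extended to the resulting orbifold compactifications. We work with the given Reeb field. One induction, modelled on Gerstenhaber's rigidity argument [Ge], normalizes the equations of $Y$. The implicit function theorem then gives $\phi$; compare [CH1, §5] and [Liu, Lemma 2.2].
- **The uniform estimate.** The existence theorems of [TY] and [CH1] rest on a Sobolev inequality and Moser iteration. We use the maximum principle and a barrier made from one holomorphic function. The use of subsolutions is classical [Gu]. Moving an extremum off a divisor by a small power of its equation is a device of Jeffres [Je].

The continuity method and the higher estimates are standard [Jo], and the treatment of $\lambda\le2$ is that of [CH1, §2.4].

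**Notation.** We write $a=O(r^b)$ if $|\nabla^ja|\le c_jr^{b-j}$ near infinity for all $j$, measured with $g_C$. We write $O(r^{b+})$ if this holds with $b+\delta$ for every $\delta>0$. The letter $c$ denotes positive constants. For a Kähler form $\omega_0$ we put $\Delta=\operatorname{tr}_{\omega_0}i\partial\bar\partial$.

## 2. Sasaki manifolds and their cones

### 2.1. Degrees and weights

Let $A=\bigoplus_{k\ge0}H^0(D,N^k)$ and $C=\operatorname{Spec}A$. Then $C^*=C\setminus\{o\}$ is the manifold $\mathbf L^\times$, and $A$ is its ring of regular functions. We call $k$ the *degree*; it is the exponent of homogeneity under scalar multiplication.

The dilations lie in the complexification of a compact torus containing the scalar circle, so $A$ is graded by both degree and weight. Choose bihomogeneous generators $z_1,\dots,z_M$, of degrees $d_j>0$ and weights $w_j>0$. They embed $C$ in $\mathbb C^M$, and $\tau_t$ extends to the diagonal map with entries $t^{w_j}$.

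By (H1), $K_Y^\ell$ has a nowhere vanishing section $\Omega$ with a pole of order $\ell\alpha$ along $D$. Its leading term along $D$ is a nowhere vanishing section $\Omega_C$ of $K_{C^*}^\ell$, of degree $\ell(\alpha-1)$.

**Lemma 2.1.** *The norm $|\Omega_C|$ is constant. In cases 2 and 3 of Theorem 1.2, $\kappa$ has weight $-n/(\alpha-1)$ and $-n$ respectively.*

*Proof.* The function $\tau_t^*\Omega_C/\Omega_C$ has degree zero, so it is constant. Hence $\log|\Omega_C|=b\log r+h$, with $b\in\mathbb R$ and $h$ a function on $S$. This function is harmonic because $g_C$ is Ricci-flat. Integration over $S$ gives $b=0$, and then $h$ is constant. In particular, $\Omega_C$ has weight $\ell n$.

In case 2 weight is proportional to degree, and $\kappa$ has degree $-1$. In case 3 take $\ell=1$. Contraction with $\Omega_C$ and the Euler field of $\mathbf L$ identifies $H^1(D,\Theta_D\otimes N^{-1})$ with $H^{n-2,1}(D)$ and raises weights by $n$. The torus acts trivially on the latter space. ∎

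### 2.2. Standard results

We use the following vanishing theorems.

- **(V1)** $H^i(D,N^{-k})=0$ for $k\ge1$ and $i<\dim D$ [Ba].
- **(V2)** If a line bundle $F$ on a compact Kähler orbifold $X$ has semipositive curvature which is positive somewhere, then $H^1(X,K_X\otimes F)=0$. See [Ri], and [CH2, §2.3] for orbifolds.
- **(V3)** Let $Y$ be a Kähler manifold with an exhaustion function which is strictly plurisubharmonic outside a compact set. If $F$ is a flat Hermitian line bundle, then $H^i(Y,K_Y\otimes F)=0$ for $i\ge1$ [GR].

We also use the linear theory of the Laplacian of a complete metric with one end, on which it equals $g_C+O(r^{-\epsilon})$; see [LM], [Ma, Theorem 6.10] and [CH1, §2.2]. Let $C^{k,\gamma}_\beta$ be the weighted Hölder space of functions of order $r^\beta$.

- **(L1)** $\Delta:C^{k+2,\gamma}_\beta\to C^{k,\gamma}_{\beta-2}$ is an isomorphism for $2-2n<\beta<0$.
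- **(L2)** For $\beta>0$ outside a discrete set this map is onto, and its kernel is locally independent of $\beta$. Hence, if $f=O(r^{-\mu+})$ with $0<\mu\le2$, then $\Delta v=f$ has a solution $v=O(r^{2-\mu+})$.

## 3. Approximating metric

### 3.1. The normal bundle of the divisor

Let $s$ be the section of $[D]$ defining $D$. Extend a positively curved metric on $N$ to $[D]$ and multiply it by $e^{-c|s|^2}$. For large $c$ its curvature is positive near $D$. Composing $-\log|s|^2$ with a convex function which is constant for small values and is the identity for large ones, we obtain a semipositive metric on $[D]$ that is positive near $D$.

By (H1) and (V2), $H^1(X,\mathcal O((k-1)D))=0$ for $k\ge1$. So every element of $A$ of degree $k$ is the leading term of a holomorphic function on $Y$ with a pole of order at most $k$ along $D$. Call a linear choice $\sigma$ of such functions a *lifting*. It is a linear isomorphism from $A$ onto the ring of holomorphic functions on $Y$ that are meromorphic along $D$. Put $Z_j=\sigma(z_j)$.

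Let $\mathcal X$ be the manifold $[-D]^\times$. Then $s$ is a function on $\mathcal X$, with $\{s=0\}=C^*$ and $\{s=1\}=Y$. For $a$ of degree $k$, the function $s^k\sigma(a)$ extends holomorphically to $\mathcal X$ and equals $a$ on $C^*$.

**Lemma 3.1.** *There is a lifting such that every bihomogeneous polynomial $P$ of weight $w$ satisfies*
$$\sigma(P(z))=P(Z)+Q(Z)\tag{2}$$
*for some polynomial $Q$ whose monomials have weight at most $w-\lambda$.*

*Proof.* For any lifting we can write
$$\sigma(a)\sigma(b)=\sigma\Big(ab+\sum_{k\ge1}m_k(a,b)\Big),$$
where $m_k$ is symmetric, bilinear, and lowers degree by $k$. Put
$$\partial m(a,b,e)=a\,m(b,e)-m(ab,e)+m(a,be)-m(a,b)\,e .$$
Associativity says that
$$\partial m_k(a,b,e)=\sum_{i+j=k}\big[m_i(m_j(a,b),e)-m_i(a,m_j(b,e))\big].\tag{3}$$

We first recall the meaning of cocycles. A symmetric $m$ with $\partial m=0$ defines a first-order deformation $ab+s\,m(a,b)$ of $A$. The deformation is trivial exactly when $m$ is a coboundary, that is, $m(a,b)=a\,h(b)-h(ab)+h(a)\,b$ for a linear map $h$. Since $A=H^0(C^*,\mathcal O)$, this happens exactly when its Kodaira–Spencer class in $H^1(C^*,\Theta)$ vanishes [Sc].

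If $m$ has degree $-k$, the projection $C^*\to D$ sends this class to a class $[m]\in H^1(D,\Theta_D\otimes N^{-k})$. The vertical tangent bundle is trivial and $H^1(D,N^{-k})=0$, so $[m]=0$ still implies that $m$ is a coboundary. The class depends on only finitely many values of $m$, since the ideal of $C$ is finitely generated. Its weight components are therefore the classes of the weight components of $m$.

We need two facts about these classes.

- For $k\ge2$ the group $H^1(D,\Theta_D\otimes N^{-k})$ vanishes, by (1), (H2) and $H^0(D,N^{1-k})=0$.
- We have $[m_1]=\pm\kappa$. Indeed, $m_1$ defines the first-order neighborhood of $C^*$ in $\mathcal X$. Its Kodaira–Spencer class is that of the normal sequence of $C^*\subset\mathcal X$, and the quotient of this sequence by the Euler field is the pullback of (1).

Call a multilinear map *small* if it lowers weight by at least $\lambda$. Suppose that $m_1,\dots,m_{k-1}$ are small. Write $m_k=m'+m''$, where $m'$ is small and $m''$ collects the other weight components. The right side of (3) is small and $\partial$ preserves weights, so $\partial m''=0$. By the two facts and the hypothesis on $\kappa$, we have $[m'']=0$. Thus $m''$ is the coboundary of a map $h$ of degree $-k$. Replacing $\sigma$ by $\sigma\circ(1-h)$ leaves $m_1,\dots,m_{k-1}$ unchanged and replaces $m_k$ by $m'$.

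In each fixed degree $\sigma$ changes only finitely often. We therefore obtain a lifting for which all the $m_k$ are small. For this lifting $P(Z)=\sigma(P(z)+a)$, where $a$ has smaller degree than $P$ and weights at most $w-\lambda$. Induction on the degree gives (2). ∎

### 3.2. The end of $Y$

Fix the lifting of Lemma 3.1.

**Proposition 3.2.** *There is a diffeomorphism $\phi$ from a neighborhood of infinity in $Y$ onto a set $\{r>R\}\subset C$, under which*
$$Z_j=z_j+O(r^{w_j-\lambda}),\qquad J=J_C+O(r^{-\lambda}),\qquad\Omega=\Omega_C+O(r^{-\lambda}).\tag{4}$$

*Proof.* The map $Z:Y\to\mathbb C^M$ is proper, because the $z_j$ have no common zero on $C^*$. The equivariant map $(s^{d_1}Z_1,\dots,s^{d_M}Z_M,s)$ on $\mathcal X$ embeds $C^*$ and is an immersion along it. It therefore embeds an invariant neighborhood of $C^*$. Restricting to $s=1$, we see that $Z$ is an embedding outside a compact set.

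Extend $r$ to a smooth positive function of weight one on $\mathbb C^M\setminus\{0\}$. A tubular neighborhood of $S$ in $\{r=1\}$ gives a retraction $\varpi$ of a $\tau$-invariant neighborhood of $C^*$ onto $C^*$. It preserves $r$ and commutes with $\tau_t$.

Let $P_i$ be finitely many bihomogeneous generators of the ideal of $C$. By (2), $P_i+Q_i$ vanishes on $Z(Y)$. Hence $Y_t=\tau_t^{-1}Z(Y)$ satisfies equations
$$P_i+Q_{i,t}=0,$$
where the $Q_{i,t}$ have bounded degree and coefficients of size at most $ct^{-\lambda}$. For large $t$, the part of $Y_t$ in the shell $\{\frac12<r<2\}$ is thus a closed $n$-dimensional submanifold lying close to $C$.

Near a point of $C^*$, choose $M-n$ of the $P_i$ with independent differentials. By the implicit function theorem, the corresponding perturbed equations define a local section of $\varpi$, which is within $c_kt^{-\lambda}$ of the inclusion in each $C^k$ norm. Over a small connected open set, $Y_t$ is open and closed in this section, so it is either empty or the whole section.

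It follows that, for large $R$, the map $\phi=\varpi\circ Z$ is a diffeomorphism from $\{r\circ Z>R\}$ onto a nonempty open and closed subset of $C\cap\{r>R\}$. As $S$ is connected, $\phi$ is onto. Undoing the scaling gives the first estimate in (4). The second follows because the $dZ_j$ span the $(1,0)$-forms. By (2) we also have
$$\sigma(a)=a+O(r^{w-\lambda})\qquad\text{for }a\in A\text{ of weight }w.\tag{5}$$

It remains to treat $\Omega$. For each $n$-tuple $I$ of indices, write
$$(dz_I)^\ell=g_I\,\Omega_C,\qquad(dZ_I)^\ell=G_I\,\Omega .$$
The functions $g_I\in A$ have no common zero on $C^*$. They have degree $d_I=\ell(\sum_{j\in I}d_j-\alpha+1)$ and weight $w_I=\ell(\sum_{j\in I}w_j-n)$. Comparing leading terms along $D$ gives $G_I=\sigma(g_I+e_I)$, where $e_I$ has only components of degree less than $d_I$.

We claim that the weights in $e_I$ are at most $w_I-\lambda$. Otherwise, let $\mu>-\lambda$ be the largest number such that some $e_I$ has a nonzero component of weight $w_I+\mu$. For each $I$ let $e_I'$ be the component of that weight. By (5),
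$$G_I=g_I+e_I'+o(r^{w_I+\mu}),$$
while $(dZ_I)^\ell=g_I\Omega_C+O(r^{w_I-\lambda})$. Insert these in the identity $G_I(dZ_{I'})^\ell=G_{I'}(dZ_I)^\ell$. We find
$$e_I'g_{I'}-e_{I'}'g_I=o(r^{w_I+w_{I'}+\mu}).$$
The left side has weight $w_I+w_{I'}+\mu$, so it vanishes. The quotients $e_I'/g_I$ therefore define a nonzero regular function on $C^*$ whose components have negative degree. There is no such function, and the claim is proved.

Hence $G_I=g_I+O(r^{w_I-\lambda})$. On a region where $|g_I|\ge cr^{w_I}$ we get $\Omega=(dZ_I)^\ell/G_I=\Omega_C+O(r^{-\lambda})$. These regions cover the end. ∎

### 3.3. The approximating metric

From now on we identify the two ends by $\phi$. On the cone, $i\partial\bar\partial r\ge\omega_C/2r$. By (4), the same holds on $Y$ near infinity with a smaller constant. Composing $r$ with a convex function, we obtain a smooth plurisubharmonic function $\rho\ge1$ on $Y$ which equals $r$ outside a compact set.

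**Proposition 3.3.** *Each Kähler class in $H^2_c(Y,\mathbb R)$ contains a Kähler form $\omega_0=c\,\omega_C+O(r^{-\lambda})$, for some $c>0$.*

*Proof.* Let $\omega=\theta+d\gamma$ be a Kähler form in the class, with $\theta,\gamma$ real and $\theta$ compactly supported. Since $K_Y$ is flat, (V3) gives $H^i(Y,\mathcal O)=H^i(Y,K_Y)=0$ for $i\ge1$. As $n\ge3$, Serre duality gives $H^2_c(Y,\mathcal O)=0$.

The form $\bar\partial\gamma^{0,1}=-\theta^{0,2}$ has compact support, so it equals $\bar\partial\zeta$ with $\zeta$ compactly supported. Then $\gamma^{0,1}-\zeta=\bar\partial h$ for a function $h$. Outside a compact set we therefore have $\omega=i\partial\bar\partial v$, where $v=2\operatorname{Im}h$.

Let $\chi$ be a cutoff function which equals $1$ near infinity and is supported where $\omega=i\partial\bar\partial v$ and $\rho$ is strictly plurisubharmonic. For large $c$, the form
$$\omega_0=\omega-i\partial\bar\partial(\chi v)+\tfrac c2\,i\partial\bar\partial\rho^2$$
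is positive. Its asymptotics follow from (4). ∎

The metric $cg_C$ is a pullback of $g_C$ by a dilation, so we may rescale and assume that $c=1$. By (4) and Lemma 2.1, the function $f=\frac2\ell\log|\Omega|_{\omega_0}$, corrected by a constant, satisfies
$$\operatorname{Ric}(\omega_0)=i\partial\bar\partial f,\qquad f=O(r^{-\lambda}).\tag{6}$$

## 4. Proof of the main theorem

In §§4.1–4.2, $\omega_0$ is any Kähler form on $Y$ which equals $\omega_C+O(r^{-\epsilon})$ for some $\epsilon>0$.

### 4.1. A barrier

If $Y$ has compact subvarieties of positive dimension, it has no smooth strictly plurisubharmonic function. The next lemma provides a substitute. It uses the Łojasiewicz inequality [Ło]: near a zero of a holomorphic function $F$, one has $|dF|\ge c|F|^\theta$ for some $\theta<1$.

**Lemma 4.1.** *There are a continuous function $\psi$ with $0\le\psi\le c_1\rho$ and a constant $c_2>0$ with the following property. If $u$ is smooth, $a>0$, and $u-a\psi$ has a local minimum at $x$, then*
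$$i\partial\bar\partial u\ge0\quad\text{and}\quad\Delta u\ge c_2a/\rho\qquad\text{at }x.$$

*Proof.* Let $K$ be a compact set outside which $\Delta\rho\ge c/\rho$. Apply the Łojasiewicz inequality to $Z_1-Z_1(y)$ at each $y\in K$. We obtain a finite cover of $K$ by relatively compact open sets $U_i$, functions $F_i=Z_1-b_i$, and a number $\theta<1$ such that
$$|F_i|\le1\quad\text{and}\quad|dF_i|\ge c|F_i|^\theta\qquad\text{on }U_i .$$
Let $m$ bound the order of vanishing of $F_i$ at the points of $U_i$, for all $i$. Choose $0<\varepsilon<\min\{2-2\theta,\,1/m,\,1/w_1\}$ and set
$$\psi=\rho+\sum_i|F_i|^\varepsilon .$$
Then $\psi\le c_1\rho$ by (4).

Suppose that $u-a\psi$ has a local minimum at $x$. Delete from $\psi$ the terms which vanish at $x$. The remaining sum $\psi_x$ is smooth and plurisubharmonic near $x$, and $u-a\psi_x$ still has a local minimum there. Hence $i\partial\bar\partial u\ge a\,i\partial\bar\partial\psi_x\ge0$ at $x$. If $x\notin K$, the term $\rho$ gives the bound on $\Delta u$.

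If $x\in U_i$, then $F_i(x)\ne0$. Otherwise the smooth function $u-a\psi_x$ would exceed its value at $x$ by at least $a|F_i|^\varepsilon$. Along a general line through $x$, with coordinate $\zeta$, this is at least $c|\zeta|^{m\varepsilon}$, which is impossible since $m\varepsilon<1$. So $|F_i|^\varepsilon$ occurs in $\psi_x$, and at $x$ it contributes
$$\Delta|F_i|^\varepsilon=c\,|F_i|^{\varepsilon-2}|dF_i|^2\ge c'|F_i|^{\varepsilon-2+2\theta}\ge c'.\qquad∎$$

### 4.2. The Monge–Ampère equation

**Proposition 4.2.** *Let $f=O(r^{-\mu})$ with $2<\mu<2n$. Then there is a function $u=O(r^{2-\mu})$ such that $\omega_0+i\partial\bar\partial u>0$ and*
$$(\omega_0+i\partial\bar\partial u)^n=e^f\omega_0^n .$$
*It is the only such solution tending to zero at infinity.*

*Proof.* Uniqueness follows from the maximum principle. Put $\beta=2-\mu$. For $0\le t\le1$, let $u\in C^{2,\gamma}_\beta$ solve
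$$\omega_t^n=e^{tf}\omega_0^n,\qquad\omega_t=\omega_0+i\partial\bar\partial u>0 .\tag{7}$$
By elliptic regularity $u$ is smooth. We derive estimates independent of $t$.

*Upper bound.* The inequality of arithmetic and geometric means gives $\Delta u\ge n(e^{tf/n}-1)\ge tf$. By (L1) and the maximum principle, $u\le t\Delta^{-1}f\le c\rho^\beta$.

*Lower bound.* Fix $a$ so large that $1+c_2a/\rho>e^{|f|}$ on $Y$. At a local minimum of $u-a\psi$, Lemma 4.1 would give
$$\omega_t^n/\omega_0^n\ge1+\Delta u>e^{|f|},$$
contrary to (7). So $u-a\psi$ has no local minimum.

On $\{\rho\ge R\}$, consider $b=-\eta R^2(\rho/R)^\beta$. Since $\beta(\beta+2n-2)<0$, for large $R$ we have
$$\Delta b\ge c\,\eta(R/\rho)^\mu,\qquad|i\partial\bar\partial b|\le c'\eta(R/\rho)^\mu,$$
with $c,c'$ independent of $\eta$ and $R$. Fix $\eta>0$ small. Then $\omega_0+i\partial\bar\partial b>0$, and for all large $R$,
$$(\omega_0+i\partial\bar\partial b)^n/\omega_0^n\ge1+\tfrac c2\,\eta(R/\rho)^\mu>e^{|f|}.$$
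So $u-b$ has no local minimum in $\{\rho>R\}$.

Now $b=-\eta R^2$ on $\{\rho=R\}$ and $b=-2^\beta\eta R^2$ on $\{\rho=2R\}$, whereas $0\le a\psi\le2ac_1R$ on $\{\rho\le2R\}$. Fix $R$ so large that
$$b'=a\psi-\tfrac12(1+2^\beta)\eta R^2$$
is larger than $b$ on the first level set and smaller than $b$ on the second. Define
$$\underline u=\begin{cases}b'&\rho\le R,\\ \max(b',b)&R\le\rho\le2R,\\ b&\rho\ge2R.\end{cases}$$
This function is continuous. A local minimum of $u-\underline u$ would be a local minimum of $u-b'$, or one of $u-b$ in $\{\rho>R\}$, so there is none. Since $u-\underline u$ tends to zero at infinity, $u\ge\underline u$. Altogether,
$$|u|\le c\rho^\beta.\tag{8}$$

*Second derivatives.* The curvature of $\omega_0$ and $i\partial\bar\partial f$ are bounded. The Aubin–Yau inequality [Siu, Chapter 2] therefore gives
$$\Delta_{\omega_t}\log\operatorname{tr}_{\omega_0}\omega_t\ge-B\operatorname{tr}_{\omega_t}\omega_0$$
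for a constant $B>0$. The function $H=\log\operatorname{tr}_{\omega_0}\omega_t-(B+1)u$ tends to $\log n$ at infinity and satisfies
$$\Delta_{\omega_t}H\ge\operatorname{tr}_{\omega_t}\omega_0-(B+1)n .$$
Either $H\le\log n$, or $H$ attains its maximum. At a maximum $\operatorname{tr}_{\omega_t}\omega_0$ is bounded, and by (7) so is $\operatorname{tr}_{\omega_0}\omega_t$. With (8) we conclude that $c^{-1}\omega_0\le\omega_t\le c\,\omega_0$.

*Higher derivatives.* Consider a point at which $r=L$ is large. By (4), some $n$ of the functions $L^{-w_j}Z_j$ are holomorphic coordinates on a ball of fixed size around it, in which $L^{-2}\omega_0$ is uniformly positive and bounded in every $C^k$. On the compact part of $Y$ we use fixed charts and $L=1$.

The interior Evans–Krylov estimate [Siu, Chapter 2] turns the bounds on $u$ and $i\partial\bar\partial u$ into a Hölder bound on $i\partial\bar\partial u$. Schauder's estimates then bound $L^{-2}u$ in every $C^k$ on smaller balls. Now regard (7) as the linear equation
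$$i\partial\bar\partial u\wedge\sum_{j=0}^{n-1}\omega_0^j\wedge\omega_t^{n-1-j}=(e^{tf}-1)\,\omega_0^n .$$
After rescaling, it is uniformly elliptic with uniformly smooth coefficients. Schauder's estimates and (8) bound every $C^k$ norm of $u$ in these charts by $c_kL^\beta$. Thus $u=O(r^\beta)$, uniformly in $t$.

These estimates show that the set of $t$ for which (7) is solvable is closed. It contains $0$. It is open by the implicit function theorem and (L1) applied to $\omega_t$. Hence it contains $1$. ∎

### 4.3. Asymptotic properties of the metric

*Proof of Theorem 1.2.* Let $\omega_0$ and $f$ be as in (6).

Suppose first that $\lambda>2$. Apply Proposition 4.2 for each $\mu\in(2,\lambda)$. By uniqueness the solutions coincide, so $u=O(r^{2-\lambda+})$. The form $\omega_0+i\partial\bar\partial u$ lies in the given class and is Ricci-flat by (6). It equals $\omega_C+O(r^{-\lambda+})$, so it is complete. Together with (4), this is the assertion.

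If $\lambda\le2$, we first improve $f$. Suppose that $f=O(r^{-\mu+})$ with $\lambda\le\mu\le2$. By (L2), there is $v=O(r^{2-\mu+})$ with $\Delta v=f$. Multiply $v$ by a cutoff $\chi(r/R)$ which equals $1$ near infinity. For large $R$, the form $\omega_1=\omega_0+i\partial\bar\partial(\chi v)$ is positive. It equals $\omega_C+O(r^{-\lambda+})$, and its Ricci potential is
$$f-\log(\omega_1^n/\omega_0^n)=O(r^{-2\mu+}).$$
After finitely many such steps the potential decays faster than $r^{-2}$. Proposition 4.2 then gives a Ricci-flat form, again equal to $\omega_C+O(r^{-\lambda+})$.

Case 1 of the theorem is immediate, and cases 2 and 3 follow from Lemma 2.1. ∎

## 5. Examples

**Example 5.1 (the rate in [vC] is false).** Let $X=\mathbb P^3$ and let $D\cong\mathbb P^1\times\mathbb P^1$ be a smooth quadric. Then $\alpha=2$, $N=\mathcal O(2,2)$, and $D$ is Kähler–Einstein. For $k\ge2$, the bundles $\mathcal O(2-2k,-2k)$, $\mathcal O(-2k,2-2k)$ and $\mathcal O(2-2k,2-2k)$ have no $H^1$. So (H2) follows from (1). The variety $Y=PGL_2(\mathbb C)$ is affine, so the zero class is Kähler. Theorem 1.2 gives the rate $-3+\delta$, whereas [vC] asserts $-6+\delta$.

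*Claim. No complete Ricci-flat Kähler metric on $Y$ approaches a Ricci-flat cone, with four derivatives, at a rate $r^{-\mu}$ with $\mu>3$.*

For the Stenzel metric this is due to Conlon and Hein [CH1]. The following direct argument is in the spirit of [KL].

*Proof.* Suppose that $g$ is such a metric. We may assume that $\mu<6$. Pass to the double cover $\tilde Y=SL_2(\mathbb C)\cong S^3\times\mathbb R^3$. It is simply connected, so it carries a parallel holomorphic 3-form.

By (L1), there is a function $u=\frac12r^2+O(r^{2-\mu})$ with $\operatorname{tr}\nabla^2u=6$. Put $h=\nabla^2u-g=O(r^{-\mu})$. Let $\Psi$ be either the Kähler form or the parallel 3-form, and let $p$ be its degree. The action of the endomorphism $h$ on $\Psi$ is
$$\nu=h\cdot\Psi=d(\nabla u\,\lrcorner\,\Psi)-p\Psi .$$
This form is closed. The form $\nabla u\,\lrcorner\,\Psi$ is harmonic, because $du$ is harmonic and $\Psi$ is parallel. It is coclosed, because $\nabla^2u$ is symmetric. Hence $\nu$ is also coclosed.

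Since $\mu>3$, radial integration from infinity gives a primitive of $\nu$ on the end, of size $r^{1-\mu}$. The group $H^p(\tilde Y)$ injects into the cohomology of the end, so $\nu$ also has a global primitive. On the end, the difference of the two primitives is cohomologous to a closed $(p-1)$-form pulled back from the link. That form has size $r^{-2}$ if $p=3$. It may be taken to be zero if $p=2$, since the link has positive Ricci curvature.

Thus $\nu=d\vartheta$ on $\tilde Y$ with $|\vartheta|\le cr^{-2}$. By Stokes' theorem,
$$\int_{r\le R}|\nu|^2\le c\,R^{5-2-\mu}\longrightarrow0 .$$
So $h$ annihilates both parallel forms and lies in $\mathfrak{su}(3)$. Being symmetric, it vanishes. Then $u$ is a proper strictly convex function and $\tilde Y$ is contractible, which is absurd. ∎

**Example 5.2 (the condition on the weights cannot be dropped).** This example is not used above, and it relies on the classification in [CH3]. It is an instance of the phenomenon found by Sun and Zhang [SZ]. Let $M_t\subset\mathbb P^2\times\mathbb P^2$ be the smooth Fano threefold
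$$xu^2+yv^2+zw^2+t\,yuw=0,$$
and let $C_t=\operatorname{Spec}\bigoplus_jH^0(M_t,\mathcal O(2j,j))$ be its anticanonical cone. By Süß [Sü], $M_0$ is Kähler–Einstein, so $C_0$ is a regular Ricci-flat Kähler cone. We have $M_1\not\cong M_0$, because the discriminants of their conic bundles over $(x:y:z)$ are $y(4xz-y^2)$ and $xyz$.

Give $(x,y,z,u,v,w,t)$ the degrees $(1,1,3,1,1,0,1)$. The equation is homogeneous of degree 3. The resulting $\mathbb C^*$-action on $C_0$ is effective, has positive degrees, and commutes with the dilations.

The quotient of $\bigcup_tC_t$ minus the origin by $\mathbb C^*$ compactifies $C_1$ by a good divisor $D=C_0^*/\mathbb C^*$. Blowing up the vertex of $C_1$ gives a projective orbifold $X$. Here $Y$ is the total space of $K_{M_1}$, and $\mathbf L^\times=C_0^*$. The holomorphic volume form has degree $7-3=4$, so $-K_X=5[D]$. Thus (H1) and (H3) hold, and minus the class of the zero section is a compactly supported Kähler class.

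The Euler and normal sequences of $M_0$ identify $H^1(C_0^*,\Theta)$ with the sum of the pieces of bidegree $(2j+1,j+2)$, $j\in\mathbb Z$, of the Jacobian ring
$$\mathbb C[x,y,z,u,v,w]/(u^2,v^2,w^2,xu,yv,zw).$$
This sum is spanned by $xvw$, $yuw$ and $zuv$. The corresponding classes have degrees $-1,-1,2$, and all have weight zero. As no degree is below $-1$, (V1) and (1) give (H2).

Suppose that the conclusion of Theorem 1.2 held for some $\lambda>0$. By [CH3, Theorem B], $Y$ would be a crepant resolution of a deformation of $C_0$ of negative weight. Since $H^1(C_0^*,\Theta)$ has no negative weights, the induction in Lemma 3.1, with weight in place of degree, shows that such a deformation is trivial. The Remmert reduction $C_1$ of $Y$ would then be isomorphic to $C_0$. Blowing up the vertices would give $M_1\cong M_0$, a contradiction.
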